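\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cube}{\{0,1\}^d}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Sparse fault-tolerant graphs for the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A (host) graph $G$ is $k$-fault-tolerant for a graph $H$ if it still contains $H$ after the deletion of any $k$ vertices. For the hypercube on $n$ vertices, the constructions of Bruck, Cypher and Ho and of Yamada and Ueno from the 1990s have degrees larger than $k$, and hence quadratically many edges when $k$ is linear in $n$. We show that for every $k\le n$ there is an explicit host graph with $(1+o(1))(n+k)$ vertices and maximum degree $2^{O((\log\log n)^3)}$. In particular, $n^{1+o(1)}$ edges are enough to protect the hypercube against linearly many worst-case faults. The same host graph shows that the size-Ramsey number of the $n$-vertex hypercube versus the $n$-vertex path is $n^{1+o(1)}$.
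\end{abstract}

\section{Introduction}\label{sec:introduction}

Fifty years ago, Hayes~\cite{hayes} proposed a graph theoretic model for networks which keep working when some of their processors fail. In this model, a graph $G$ is \emph{$k$-fault-tolerant} for a graph $H$ if $G-F$ contains a copy of $H$ for every set $F$ of $k$ vertices. We call $G$ the \emph{host graph} and the vertices of $F$ the \emph{faults}. If $H$ has $n$ vertices, then the complete graph $K_{n+k}$ is such a host, and the basic problem is to decide how much sparser a host of about the same order can be.

Much of the early work deals with hosts on exactly $n+k$ vertices. Ajtai, Alon, Bruck, Cypher, Ho, Naor and Szemer\'edi~\cite{ajtai} showed that, for a wide range of the parameters, every graph of maximum degree $\Delta$ has such a host of maximum degree $O(k\Delta)$. In this setting the degrees have to grow with $k$, since a vertex of degree at most $k$ can be isolated by the faults.

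The picture may change completely if a few more vertices are allowed. In 1988, Alon and Chung~\cite{alonchung} constructed bounded degree graphs on $O(n)$ vertices which contain the $n$-vertex path even after $99\%$ of their vertices are deleted. Their result is closely related to Beck's theorem~\cite{beck83} on the size-Ramsey number of paths, and to its extension to bounded degree trees by Friedman and Pippenger~\cite{friedman}. Later, Yamada and Ueno~\cite{yamadapaths} showed that for paths one can even have $n+O(k)$ vertices and maximum degree three. For hosts of small degree for grids and tori, see~\cite{bruck97,tamaki,zhang}.

Along with paths and grids, the network which has received the most attention is the \emph{hypercube} $Q_d$. Its vertex set is $\cube$, and two vertices are adjacent if they differ in exactly one coordinate. For $n=2^d$, Bruck, Cypher and Ho~\cite{bruck93} constructed a $k$-fault-tolerant graph for $Q_d$ with $n+k$ vertices and maximum degree $O(k\log n)$. Yamada and Ueno~\cite{yamadacubes} gave constructions of the same order which add $O(kn+k^2)$ edges to the cube, which is optimal for this number of vertices. Far fewer edges are needed if the problem is relaxed. When the faults are random, $O(n)$ vertices and $O(n\log^2 n)$ edges suffice~\cite{yamadarandom}. There are also strong results for the hypercube and its relatives when the faulty network only has to emulate the original one with a small slowdown~\cite{hastad,leighton}. However, for an exact copy of the cube and linearly many worst-case faults, the hosts from~\cite{bruck93,yamadacubes} have $\Omega(n^2)$ edges, and we are not aware of any earlier construction with $n^{1+o(1)}$ edges.

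Our main result gives such a construction, with an asymptotically optimal number of vertices. All logarithms are in base two.

\begin{theorem}\label{thm:main}
Let $N$ be large enough and let $d=\lceil\log N\rceil$. There is an explicit graph $G$ on $N$ vertices with maximum degree $2^{O((\log\log N)^3)}$ for which the following holds. If $H$ is a subgraph of $Q_d$ and $A\subseteq V(G)$ satisfies $|A|\ge v(H)+N/\log N$, then $G[A]$ contains a copy of $H$.
\end{theorem}

Taking $N=\lceil (1+2/\log n)(n+k)\rceil$, we get the following.

\begin{cor}\label{cor:faults}
For every $k\le n$, the hypercube on $n$ vertices has a $k$-fault-tolerant graph with $(1+o(1))(n+k)$ vertices and maximum degree $2^{O((\log\log n)^3)}$.
\end{cor}

The cube itself has degree $\log n$, so our degree bound is quasipolynomial in the trivial lower bound. We do not know whether a polynomial is possible. Theorem~\ref{thm:main} also allows any fixed proportion, less than one, of the vertices to be faulty, as in the theorem of Alon and Chung.

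The first host one might try is a larger cube, but this fails badly: for fixed $c$, all copies of $Q_d$ in $Q_{d+c}$ can be destroyed by $O(\log d)$ faults (see~\cite{graham}). Our host is instead a blow-up of a power of an expander, a type of graph which has been used to bound size-Ramsey numbers of powers of paths and of graphs of bounded treewidth~\cite{clemens,kamcev}. In those results the embedding is found by following a path or a tree. The cube has no such structure, and the main part of our work is a different embedding method, which we describe in Section~\ref{sec:outline}.

Our proof also has a consequence in Ramsey theory. The \emph{size-Ramsey number} $\hat r(H_1,H_2)$ is the least number of edges in a graph whose every red/blue edge-colouring contains a red $H_1$ or a blue $H_2$. Let $P_n$ denote the path on $n$ vertices.

\begin{theorem}\label{thm:ramsey}
If $Q$ is the hypercube on $n$ vertices, then $\hat r(Q,P_n)\le n\,2^{O((\log\log n)^3)}$.
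\end{theorem}

The paper is organised as follows. Section~\ref{sec:outline} explains the main ideas, and Section~\ref{sec:preliminaries} fixes the parameters and collects standard tools. In Section~\ref{sec:mapping} we prove the key lemma, which maps the cube around a family of sparse forbidden sets. The host graph and its properties are the subject of Section~\ref{sec:host}. We deduce Theorems~\ref{thm:main} and~\ref{thm:ramsey} in Section~\ref{sec:proof}, and we close with some open questions in Section~\ref{sec:concluding}.

\section{Proof outline}\label{sec:outline}

The host is built from an expander $Y$ on a vector space $X=\F_q^h$, where $q$ is polynomial in $d$ and $|X|$ is a little smaller than $2^d$. We replace each point of $X$ by a small bag of vertices, and we join two bags completely if their distance in $Y$ is $O(\log^2 d)$.

By expansion and Hall's theorem, it is enough to solve a more forgiving problem (Lemma~\ref{lem:hall}). We are given a set $B\subseteq X$ of density at most $1/q$, and we look for a map $\varphi\colon\cube\to X\setminus B$ which sends adjacent vertices to nearby points and has small fibres. The difficulty is that $B$ may contain large balls. Thus we cannot take an arbitrary map and push each image a few steps out of $B$.

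We therefore choose $\varphi$ gradually. First we pick a basis of $X$ in which $B$ is well distributed (Lemma~\ref{lem:basis}), and we split the $h$ coordinates into $O(\log d)$ segments of doubling lengths. We then define $\varphi$ one segment at a time, from the last to the first. When we reach a segment of length $t$, each vertex $u$ of the cube has its own forbidden set $F(u)\subseteq\F_q^t$ of density at most $q^{-t/10}$. We need to avoid all these sets at once, while giving adjacent vertices words which differ in only $O(\log d)$ places (Lemma~\ref{lem:key}). Note that $t$ may be much smaller than $d$, so a union bound over the vertices is not available.

To do this, we fix sets $W_1,\dots,W_t\subseteq[d]$, called windows, such that each coordinate of the cube lies in $O(\log d)$ of them. We let the $a$-th letter of the word of $u$ be a uniformly random function of the restriction of $u$ to $W_a$. This is a form of tabulation hashing~\cite{patrascu,siegel}, with the tables indexed by sampled bits as in locality-sensitive hashing~\cite{indyk}. Some vertices receive words which are forbidden, or nearly so. The point is that any $d$ vertices can influence the words of only $d^{2t}$ others substantially, and this forces the unlucky vertices to form clusters of size at most $d^{2t}$. As this is much smaller than $q^{t/20}$, we can repair each cluster separately. We overwrite its words with a single new random word, and we let the change fade out one letter at a time as we move away from the cluster. The plan of a random first attempt followed by the repair of small components goes back to Beck's work on the local lemma~\cite{beck91}.

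It remains to keep the fibres of $\varphi$ small. It is not enough to track their sizes from one segment to the next, since a fibre whose vertices agree on many windows would not be split evenly. Instead we maintain the stronger property that no fibre is concentrated in a subcube of small codimension (Definition~\ref{def:spread}).

\section{Preliminaries}\label{sec:preliminaries}

In this section we fix our notation and recall the standard results we need.

\medskip\noindent\textbf{Notation.} Throughout, $N$ is large enough for our inequalities to hold, and
\begin{equation}\label{eq:parameters}
d=\lceil\log N\rceil,\qquad K=\lceil100\log d\rceil,\qquad m=4K,\qquad q=2^m,\qquad h=\lfloor (d-1)/m\rfloor .
\end{equation}
We put $X=\F_q^h$ and $M=|X|=q^h$. Note that
\begin{equation}\label{eq:sizes}
q\ge d^{400}\qquad\text{and}\qquad M<N\le 2^d\le qM .
\end{equation}
The \emph{density} of a subset of a finite set is the proportion of the elements which it contains. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $N\to\infty$. Distances in $\cube$ are Hamming distances, so a ball of radius $s$ has at most $(d+1)^s$ vertices. For $u\in\cube$ and $W\subseteq[d]$, we write $u|_W$ for the restriction of $u$ to $W$. A \emph{subcube of codimension $i$} is a subset of $\cube$ obtained by fixing the values of $i$ coordinates.

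\subsection{Concentration inequalities}

We use the following forms of Chernoff's inequality (see, for example,~\cite{dubhashi}).

\begin{theorem}[Chernoff bounds]\label{thm:chernoff}
Let $Z$ be a sum of independent random variables with values in $[0,b]$, and let $\nu=\E Z$. Then
\[
\Pr[Z\ge2\nu]\le e^{-\nu/(3b)},\qquad \Pr[Z\le\nu/2]\le e^{-\nu/(8b)},
\]
and $\Pr[Z\ge a]\le2^{-a/b}$ for every $a\ge6\nu$.
\end{theorem}

\subsection{Other auxiliary results}

The next lemma is a special case of the expander mixing lemma~\cite{alonchung}.

\begin{lemma}\label{lem:mixing}
Let $T$ be a symmetric stochastic matrix indexed by $X$ whose eigenvalues on the functions of mean zero have absolute value at most $\lambda$. If $Z,Z'\subseteq X$ have densities $z,z'$ and $T$ vanishes on $Z\times Z'$, then $zz'\le\lambda^2$.
\end{lemma}

\begin{proof}
With respect to the uniform measure we have $0=\langle 1_Z,T1_{Z'}\rangle\ge zz'-\lambda\sqrt{zz'}$.
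\end{proof}

For Theorem~\ref{thm:ramsey} we need a well-known consequence of depth-first search (see~\cite{beneliezer}).

\begin{lemma}\label{lem:dfs}
Every graph on $N$ vertices with no copy of $P_n$ contains two disjoint sets of at least $(N-n)/2$ vertices each, with no edges between them.
\end{lemma}

\begin{proof}
Run a depth-first search. At all times the stack is a path, and no edge joins a finished vertex to an unvisited one. Each step decreases the number of unvisited vertices minus the number of finished ones by one. Stop when these two numbers are equal.
\end{proof}

\section{Mapping the cube around forbidden sets}\label{sec:mapping}

In this section we prove the lemma which will define one segment of the embedding.

\subsection{The windows}

We start by constructing the windows. The first property below keeps the images of adjacent vertices close, and the other two limit the dependence between the images of different vertices.

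\begin{lemma}\label{lem:windows}
For every $1\le t\le h$ there are sets $W_1,\dots,W_t\subseteq[d]$ such that the following hold.
\begin{enumerate}[label=\textup{(W\arabic*)},leftmargin=4em]
\item\label{W1} Every element of $[d]$ lies in at most $2K$ of the sets.
\item\label{W2} Any $t/40$ or more of the sets cover all but at most $t$ elements of $[d]$.
\item\label{W3} For every $s$, any $s$ of the sets cover at least $\min\{sKm,d\}/4$ elements of $[d]$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $t\le K$, take every set to be $[d]$. Otherwise, put each element into each set independently with probability $K/t$. By Theorem~\ref{thm:chernoff}, \ref{W1} fails with probability at most $de^{-K/3}=o(1)$. A given family of at least $t/40$ sets misses $t$ given elements with probability at most $e^{-Kt/40}\le d^{-3t}$. Hence \ref{W2} fails with probability at most $2^td^td^{-3t}=o(1)$.

A given family of $s\ge1$ sets covers each element independently with probability at least $1-e^{-sK/t}\ge\frac12\min\{sK/t,1\}$. Since $t\le d/m$, it covers at least $\frac12\min\{sKm,d\}$ elements in expectation. So it violates \ref{W3} with probability at most $e^{-\min\{sKm,d\}/16}$. Summing over all families gives at most $\sum_{s\ge1}d^se^{-sKm/16}+2^te^{-d/16}=o(1)$.
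\end{proof}

\subsection{The key lemma}

We control the fibres of our maps through the following notion.

\begin{defin}\label{def:spread}
A set $P\subseteq\cube$ is \emph{$(\Lambda,\kappa,c)$-spread} if $|P\cap R|\le\Lambda2^{-\kappa i}$ for every $0\le i\le c$ and every subcube $R$ of codimension $i$.
\end{defin}

Such a set has at most $\Lambda$ elements. For integer $c$, it meets every subcube of arbitrary codimension $i$ in at most $\Lambda2^{-\kappa\min\{i,c\}}$ elements. We can now state the key lemma.

\begin{lemma}\label{lem:key}
Let $r\le h$ and $1\le t\le r/2$ be integers, let $\Lambda\ge q^r$ and let $1/2\le\kappa\le1$. Let $\cP$ be a partition of $\cube$ into $(\Lambda,\kappa,Kr)$-spread sets. For each $u\in\cube$, let $F(u)\subseteq\F_q^t$ be a set of density at most $q^{-t/10}$. Then there is a map $\psi\colon\cube\to\F_q^t$ such that the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
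\item\label{key:avoid} $\psi(u)\notin F(u)$ for every $u$.
\item\label{key:lip} If $uv$ is an edge of $Q_d$, then $\psi(u)$ and $\psi(v)$ differ in at most $2K+1$ coordinates.
\item\label{key:spread} For all $P\in\cP$ and $x\in\F_q^t$, the set $P\cap\psi^{-1}(x)$ is $\big(d\Lambda q^{-t},\,\kappa-12/K,\,K(r-t)\big)$-spread.
\end{enumerate}
\end{lemma}

\begin{proof}
We first define a random map $\psi_0$ which ignores the forbidden sets. Claim~\ref{claim:spread} shows that it satisfies a stronger form of~\ref{key:spread}, and Claim~\ref{claim:clusters} shows that the vertices at which it needs to be repaired form small clusters. We then repair each cluster and check that little is lost in doing so.

Take $W_1,\dots,W_t$ from Lemma~\ref{lem:windows}. Let $f_a\colon\{0,1\}^{W_a}\to\F_q$, for $a\in[t]$, be independent uniformly random functions, and put
\[
\psi_0(u)=\big(f_1(u|_{W_1}),\dots,f_t(u|_{W_t})\big).
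\]
For $S\subseteq\cube$ and $u\in\cube$, let $\sigma(u,S)$ be the number of $a\in[t]$ such that $u|_{W_a}=v|_{W_a}$ for some $v\in S$. Given the values of $\psi_0$ on $S$, the other $t-\sigma(u,S)$ coordinates of $\psi_0(u)$ are independent and uniform. Hence for every $x\in\F_q^t$,
\begin{equation}\label{eq:fresh}
\Pr\big[\psi_0(u)=x\ \big|\ (\psi_0(v))_{v\in S}\big]\le q^{\sigma(u,S)-t}.
\end{equation}
Define the \emph{closure} of $S$ to be $\cl(S)=\{u:\sigma(u,S)\ge t/40\}$, and note that $S\subseteq\cl(S)$. To specify $u\in\cl(S)$, we may record for each $a$ a vertex of $S$ which agrees with $u$ on $W_a$, if there is one. By~\ref{W2}, this determines all but at most $t$ coordinates of $u$. Therefore
\begin{equation}\label{eq:closure}
|\cl(S)|\le(d+1)^t2^t\le d^{2t}\qquad\text{whenever }|S|\le d.
\end{equation}

Let $\kappa'=\kappa-12/K$, so that $0<\kappa'<1$. A \emph{test} is a triple $(P,R,x)$, where $P\in\cP$, $R$ is a subcube of some codimension $i\le K(r-t)$, and $x\in\F_q^t$. There are at most $2^d\cdot3^d\cdot2^d=12^d$ tests. The \emph{weight} of a test is $\mu=\Lambda q^{-t}2^{-\kappa'i}$. Since $2^K=q^{1/4}$ and $r-t\ge t$, it satisfies
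\begin{equation}\label{eq:mu}
\mu\ge q^{3(r-t)/4}\ge d^{300t}.
\end{equation}

\begin{claim}\label{claim:spread}
W.h.p.\ every test $(P,R,x)$ satisfies $|P\cap R\cap\psi_0^{-1}(x)|\le100\mu$, where $\mu$ is its weight.
\end{claim}

\begin{proof}
Fix a test, and let $i$ be the codimension of $R$. We first show that every set $S$ of at most $d$ vertices satisfies
\begin{equation}\label{eq:step}
\sum_{u\in P\cap R}q^{\sigma(u,S)-t}\le3\mu .
\end{equation}
The vertices in $\cl(S)$ contribute at most $d^{2t}\le\mu$, by~\eqref{eq:closure} and~\eqref{eq:mu}. Now fix an integer $0\le s<t/40$. By choosing $s$ windows and a vertex of $S$ for each of them, we cover the vertices $u\in R$ with $\sigma(u,S)=s$ by at most $(td)^s\le q^s$ subcubes of $R$. By~\ref{W3}, the codimension $i'$ of each such subcube satisfies
\[
i'\ge i\qquad\text{and}\qquad i'\ge\min\{sKm,d\}/4 .
\]
We check that
\begin{equation}\label{eq:codim}
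\kappa\min\{i',Kr\}\ge\kappa'i+3sm .
\end{equation}
If $i'\ge Kr$, then the left-hand side is $\kappa Kr\ge\kappa i+Kt/2$, while $3sm=12sK<Kt/2$. If $i'<Kr$, then $i'<d/4$, and so $i'\ge sKm/4$. In this case the left-hand side is $\kappa'i'+12i'/K\ge\kappa'i+3sm$, as required.

As $P$ is $(\Lambda,\kappa,Kr)$-spread, \eqref{eq:codim} shows that each of these subcubes contains at most $\Lambda2^{-\kappa'i}q^{-3s}$ vertices of $P$. Thus the vertices with $\sigma(u,S)=s$ contribute at most
\[
q^s\cdot\Lambda2^{-\kappa'i}q^{-3s}\cdot q^{s-t}=\mu q^{-s}
\]
to the sum. Summing over $s$ proves~\eqref{eq:step}.

Let $Z=|P\cap R\cap\psi_0^{-1}(x)|$. Using~\eqref{eq:fresh}, and then applying~\eqref{eq:step} to the sums over $u_d,u_{d-1},\dots,u_1$ in this order, we get
\[
\E Z^d\le\sum_{u_1,\dots,u_d\in P\cap R}\ \prod_{l=1}^dq^{\sigma(u_l,\{u_1,\dots,u_{l-1}\})-t}\le(3\mu)^d .
\]
By Markov's inequality, $\Pr[Z>100\mu]\le(3/100)^d$. A union bound over the at most $12^d$ tests finishes the proof.
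\end{proof}

Next we decide which vertices need a repair. For $x,z\in\F_q^t$ and $0\le\ell\le t$, let
\[
x\triangleleft_\ell z=(z_1,\dots,z_\ell,x_{\ell+1},\dots,x_t).
\]
Let $F^+(u)$ be the set of those $x\in\F_q^t$ for which there is some $0\le\ell<t$ with
\[
\Pr_z\big[x\triangleleft_\ell z\in F(u)\big]>q^{-t/20},
\]
where $z$ is uniform in $\F_q^t$. The case $\ell=0$ shows that $F(u)\subseteq F^+(u)$. For each $\ell$, the average of this probability over $x$ is the density of $F(u)$. So by Markov's inequality, $F^+(u)$ has density at most $tq^{-t/20}$.

Call $u$ \emph{bad} if $\psi_0(u)\in F^+(u)$. Join two bad vertices if their distance is at most $2t$, and call the components of the resulting graph \emph{clusters}.

\begin{claim}\label{claim:clusters}
W.h.p.\ every cluster has at most $d^{2t}$ vertices.
\end{claim}

\begin{proof}
Call a sequence $u_1,\dots,u_d$ of vertices a \emph{chain} if for every $1\le l<d$, the vertex $u_{l+1}$ lies outside $\cl(\{u_1,\dots,u_l\})$, but within distance $2t$ of this set. This notion does not depend on $\psi_0$. By~\eqref{eq:closure}, there are at most $d^{2t}(d+1)^{2t}\le d^{5t}$ choices for each vertex after the first, so there are at most $2^dd^{5t(d-1)}$ chains.

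Fix a chain. By~\eqref{eq:fresh}, given the values of $\psi_0$ at $u_1,\dots,u_l$, the vertex $u_{l+1}$ is bad with probability at most
\[
q^{t/40}\cdot tq^{-t/20}\le td^{-10t}\le d^{-9t}.
\]
Hence the probability that some chain consists only of bad vertices is at most $2^dd^{-4t(d-1)}=o(1)$.

On the other hand, every cluster $D$ with more than $d^{2t}$ vertices contains a chain. Indeed, start with any $u_1\in D$, and suppose that $u_1,\dots,u_l\in D$ have been chosen, where $l<d$. Their closure meets $D$, and by~\eqref{eq:closure} it does not contain $D$. Since $D$ is connected, it has a vertex outside the closure and within distance $2t$ of it, which we take as $u_{l+1}$.
\end{proof}

Fix an outcome of $\psi_0$ for which the conclusions of both claims hold. If the nearest bad vertex to $u$ is at distance $s<t$, put $\ell(u)=t-s$, and otherwise put $\ell(u)=0$. Thus $\ell(u)=t$ precisely when $u$ is bad, and $\ell$ changes by at most one along each edge.

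The \emph{territory} of a cluster is the set of vertices within distance $t-1$ of it. It has at most $d^{2t}(d+1)^{t-1}\le d^{4t}$ vertices. Different clusters are at distance more than $2t$, so their territories are disjoint and no edge joins them. The union of the territories is the set of vertices with $\ell(u)>0$.

Call $z\in\F_q^t$ \emph{suitable} for a cluster $D$ if $\psi_0(u)\triangleleft_{\ell(u)}z\notin F(u)$ for every $u$ in the territory of $D$. Consider a uniformly random $z$. If $u$ is bad, then $\ell(u)=t$, so the condition fails at $u$ with probability at most $q^{-t/10}$. If $u$ is not bad, then $\ell(u)<t$ and $\psi_0(u)\notin F^+(u)$, so it fails with probability at most $q^{-t/20}$. Since $d^{4t}q^{-t/20}\le1/2$, at least half of all $z$ are suitable.

Independently for each cluster $D$, choose a uniformly random suitable word $z_D$, and define
\[
\psi(u)=\begin{cases}\psi_0(u)\triangleleft_{\ell(u)}z_D&\text{if $u$ is in the territory of $D$,}\\ \psi_0(u)&\text{if $\ell(u)=0$.}\end{cases}
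\]
Property~\ref{key:avoid} holds in the territories by the choice of $z_D$, and it holds elsewhere because those vertices are not bad. For~\ref{key:lip}, let $uv$ be an edge. By~\ref{W1}, the words $\psi_0(u)$ and $\psi_0(v)$ differ in at most $2K$ coordinates. We obtain $\psi(u)$ and $\psi(v)$ from them by overwriting two (possibly empty) prefixes, whose lengths differ by at most one, with the same word. This creates at most one further difference.

It remains to verify~\ref{key:spread}. Fix a test $(P,R,x)$ of weight $\mu$, and let $Z'$ count the vertices $u\in P\cap R$ with $\ell(u)>0$ and $\psi(u)=x$. A vertex with $\ell(u)=\ell$ can be counted only if $\psi_0(u)$ agrees with $x$ in the last $t-\ell$ coordinates. By Claim~\ref{claim:spread}, there are at most $100\mu q^\ell$ such vertices in $P\cap R$. Each of them is counted with probability at most $2q^{-\ell}$, since at least half of all words are suitable. Hence $\E Z'\le200t\mu$.

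Moreover, $Z'$ is a sum of independent random variables with values in $[0,d^{4t}]$, one for each cluster. By Theorem~\ref{thm:chernoff} and~\eqref{eq:mu},
\[
\Pr[Z'\ge1200t\mu]\le2^{-1200t\mu/d^{4t}}\le2^{-4d}.
\]
So we can choose the words $z_D$ such that $Z'\le1200t\mu$ for all of the at most $12^d$ tests. Using Claim~\ref{claim:spread} again for the vertices with $\ell(u)=0$, and recalling that $t\le d/m$, we conclude that
\[
|P\cap R\cap\psi^{-1}(x)|\le100\mu+1200t\mu\le d\mu
\]
for every test. This is exactly~\ref{key:spread}.
\end{proof}

\section{The host graph}\label{sec:host}

In this section we define the host graph and prove the two facts about it which the embedding relies on.

\subsection{The expander}

We use a standard expander based on Reed--Solomon codes (see, for example,~\cite{reingold}). For $\alpha\in\F_q$, let $v_\alpha=(1,\alpha,\dots,\alpha^{h-1})\in X$. By the Vandermonde determinant, any $h$ of these vectors form a basis of $X$.

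\begin{defin}\label{def:Y}
Let $Y$ be the graph on $X$ in which two distinct points are adjacent if their difference is $yv_\alpha$ for some $y,\alpha\in\F_q$.
\end{defin}

A ball of radius $s$ in $Y$ has at most $q^{2s}$ points. All other properties of $Y$ which we use follow from the next observation.

\begin{lemma}\label{lem:characters}
Every non-trivial character of $(X,+)$ is trivial on the line $\F_qv_\alpha$ for fewer than $h$ values of $\alpha$.
\end{lemma}

\begin{proof}
Such a character has the form $x\mapsto(-1)^{\Tr(c\cdot x)}$ for some non-zero $c\in X$, where $\Tr$ is the trace from $\F_q$ to $\F_2$. It is trivial on $\F_qv_\alpha$ if and only if $c\cdot v_\alpha=0$, and $c\cdot v_\alpha$ is a non-zero polynomial in $\alpha$ of degree less than $h$.
\end{proof}

We now show that every sparse subset of $X$ is well distributed with respect to some basis. Put
\[
J=\lceil\log h\rceil,\qquad r_j=\min\{2^j,h\}\quad(0\le j\le J),\qquad t_j=r_j-r_{j-1}\quad(1\le j\le J).
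\]
Then $J\le\log d\le K/100$ and $1\le t_j\le r_j/2$.

\begin{defin}\label{def:obstacles}
Let $B\subseteq X$, let $e_1,\dots,e_h$ be a basis of $X$, and let $E_j$ be the span of $e_1,\dots,e_{r_j}$. The \emph{obstacles} $B_1,\dots,B_{J+1}$ are defined as follows. The set $B_1$ is the union of the cosets of $E_0$ which are contained in $B$. For $1\le j\le J$, the set $B_{j+1}$ is the union of the cosets of $E_j$ in which $B_j$ has density greater than $q^{-t_j/10}$.
\end{defin}

\begin{lemma}\label{lem:basis}
If $B\subseteq X$ has density at most $1/q$, then there is a basis consisting of vectors $v_\alpha$ for which $B_{J+1}=\varnothing$.
\end{lemma}

\begin{proof}
Let $\beta_j$ be the density of $B_j$, and note that $B_j$ depends only on $B$ and $e_1,\dots,e_{r_{j-1}}$. We choose the basis in stages so that
\begin{equation}\label{eq:beta}
\beta_j\le\tfrac12q^{-r_{j-1}/10}
\end{equation}
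for every $j$. For $j=1$ this holds with $e_1=v_0$, because $B_1\subseteq B$.

Suppose that $e_1,\dots,e_{r_{j-1}}$ have been chosen and that~\eqref{eq:beta} holds, where $j\le J$. Write $t=t_j$. Choose the next $t$ basis vectors one at a time, uniformly among the unused vectors $v_\alpha$. By Lemma~\ref{lem:characters}, a fixed non-trivial character is trivial on $E_j$ with probability at most $(h/(q-h))^t\le q^{-t/2}$.

Let $g(x)$ be the density of $B_j$ in the coset $x+E_j$. The mean of $g$ over $X$ is $\beta_j$. Its variance is the sum of the squared Fourier coefficients of $1_{B_j}$ over the non-trivial characters which are trivial on $E_j$. By Parseval's identity, the expected variance is at most $q^{-t/2}\beta_j$, and we fix a choice for which the variance is at most this.

Since $t\le r_{j-1}$, \eqref{eq:beta} gives $\beta_j\le\frac12q^{-t/10}$. Thus $g$ exceeds its mean by at least $\frac12q^{-t/10}$ on $B_{j+1}$, and Chebyshev's inequality yields
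\[
\beta_{j+1}\le4q^{t/5}q^{-t/2}\beta_j\le q^{-t/10}\beta_j\le\tfrac12q^{-r_j/10}.
\]
This completes the induction. Finally, $B_{J+1}$ is a union of cosets of $E_J=X$ and has density less than one, so it is empty.
\end{proof}

\subsection{The blow-up}

\begin{defin}[The host graph]\label{def:host}
Partition a set of $N$ vertices into \emph{bags} $V_x$, for $x\in X$, whose sizes differ by at most one. The \emph{host graph} $G$ is obtained by joining distinct vertices $w\in V_x$ and $w'\in V_{x'}$ whenever $x$ and $x'$ are at distance at most $5K^2$ in $Y$.
\end{defin}

By~\eqref{eq:sizes}, each bag has at most $\min\{2N/M,q\}$ vertices. Hence the maximum degree of $G$ is at most
\begin{equation}\label{eq:degree}
q^{10K^2+1}=2^{O(K^3)}=2^{O((\log\log N)^3)}.
\end{equation}

The next lemma turns a map into $X$ with small fibres into an injection into a given set $A\subseteq V(G)$. Its proof uses the standard device of discarding a largest non-expanding set. Let $L=2^{K^2}$.

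\begin{lemma}\label{lem:hall}
For every $A\subseteq V(G)$ with $|A|\ge N/d$ there is a set $B_A\subseteq X$ of density at most $1/(2q)$ with the following property. Let $U$ be a set of size at most $|A|-N/d$, and let $\varphi\colon U\to X\setminus B_A$ be a map whose fibres have size at most $L$. Then there is an injection $\iota\colon U\to A$ such that each $\iota(u)$ lies in a bag $V_x$ with $x$ at distance at most $2K^2$ from $\varphi(u)$ in $Y$.
\end{lemma}

\begin{proof}
Let $\eta=L^{-2}$. For $Z\subseteq X$, let $\Gamma(Z)$ be the union of the bags $V_x$ with $x$ at distance at most $2K^2$ from $Z$.

Consider the random walk on $X$ which at each step adds $yv_\alpha$ for uniformly random $y,\alpha\in\F_q$. By Lemma~\ref{lem:characters}, its non-trivial eigenvalues lie in $[0,h/q]\subseteq[0,1/2]$. So Lemma~\ref{lem:mixing} applies to $2K^2$ steps of this walk with $\lambda=\eta$. It shows that if $|Z|\ge\eta M$, then at most $\eta M$ points are at distance more than $2K^2$ from $Z$. Therefore
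\begin{equation}\label{eq:large}
|\Gamma(Z)\cap A|\ge|A|-2\eta N\qquad\text{whenever }|Z|\ge\eta M .
\end{equation}

Let $B_A$ be a largest set $Z\subseteq X$ with $|Z|\le2\eta M$ and $|\Gamma(Z)\cap A|\le L|Z|$. It exists because the empty set qualifies. If $|B_A|\ge\eta M$, then~\eqref{eq:large} gives $N/d-2\eta N\le2L\eta M\le2N/L$, which is false. Thus $B_A$ has density less than $\eta\le1/(2q)$.

We now check Hall's condition for the sets $\Gamma(\{\varphi(u)\})\cap A$, where $u\in U$. Let $S\subseteq U$ be non-empty and let $Z=\varphi(S)$. If $|Z|\ge\eta M$, then~\eqref{eq:large} gives $|\Gamma(Z)\cap A|\ge|A|-N/d\ge|S|$. Otherwise $B_A\cup Z$ has size at most $2\eta M$ and is larger than $B_A$. Hence $|\Gamma(B_A\cup Z)\cap A|>L|B_A|+L|Z|$, which implies that $|\Gamma(Z)\cap A|>L|Z|\ge|S|$. Hall's theorem now gives the injection.
\end{proof}

\section{The proof}\label{sec:proof}

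We now have all the ingredients. We first apply Lemma~\ref{lem:key} once for each segment to map the cube into the expander, and then we pass to the host graph.

\subsection{Mapping the cube into the expander}

\begin{prop}\label{prop:map}
For every $B\subseteq X$ of density at most $1/q$ there is a map $\varphi\colon\cube\to X\setminus B$ whose fibres have size at most $L$, and which sends adjacent vertices of $Q_d$ to points at distance at most $K^2$ in $Y$.
\end{prop}

\begin{proof}
Take the basis given by Lemma~\ref{lem:basis}, and write all points of $X$ in this basis. Let $E_j$ and $B_j$ be as in Definition~\ref{def:obstacles}. For $1\le j\le J$, the \emph{$j$-th segment} consists of the coordinates $r_{j-1}+1,\dots,r_j$. We define the segments of $\varphi(u)$ in the order $J,J-1,\dots,1$, and we define the first coordinate last.

Once the segments after the $j$-th have been defined, they determine a coset $\Phi_j(u)$ of $E_j$ for each vertex $u$. Put
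\[
\Lambda_j=2^dq^{r_j-h}d^{J-j}\qquad\text{and}\qquad\kappa_j=1-12(J-j)/K,
\]
and note that $\Lambda_j\ge q^{r_j}$ and $1/2\le\kappa_j\le1$ for all $0\le j\le J$. We maintain the following two properties.
\begin{enumerate}[label=(\alph*)]
\item\label{inv:a} For every $u$, the coset $\Phi_j(u)$ is disjoint from $B_{j+1}$.
\item\label{inv:b} Every fibre of $\Phi_j$ is $(\Lambda_j,\kappa_j,Kr_j)$-spread.
\end{enumerate}
Both hold for $j=J$, since $B_{J+1}$ is empty and a subcube of codimension $i$ has $2^{d-i}$ vertices.

Suppose that they hold for some $j\ge1$. The possible values of the $j$-th segment of $\varphi(u)$ correspond to the cosets of $E_{j-1}$ inside $\Phi_j(u)$, and each of these cosets is either contained in $B_j$ or disjoint from it. Let $F(u)\subseteq\F_q^{t_j}$ be the set of values whose coset is contained in $B_j$. By~\ref{inv:a} and the definition of $B_{j+1}$, the density of $F(u)$ is at most $q^{-t_j/10}$.

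Apply Lemma~\ref{lem:key} with $r=r_j$, $t=t_j$, $\Lambda=\Lambda_j$ and $\kappa=\kappa_j$ to the partition into the fibres of $\Phi_j$, and let the $j$-th segment of $\varphi(u)$ be $\psi(u)$. Parts~\ref{key:avoid} and~\ref{key:spread} of the lemma give~\ref{inv:a} and~\ref{inv:b} for $j-1$.

At the end, $\Phi_0(u)$ is a coset of $E_0$ which is disjoint from $B_1$, and so it is not contained in $B$. Let $\varphi(u)$ be any point of $\Phi_0(u)\setminus B$. By~\ref{inv:b} and~\eqref{eq:sizes}, each fibre of $\varphi$ has size at most
\[
\Lambda_0\le q^2d^J\le2^{8K+\log^2d}\le L .
\]
If $uv$ is an edge of $Q_d$, then by part~\ref{key:lip} of Lemma~\ref{lem:key}, the points $\varphi(u)$ and $\varphi(v)$ differ in at most $1+J(2K+1)\le K^2$ coordinates. Since the basis consists of vectors $v_\alpha$, changing one coordinate is a single step in $Y$.
\end{proof}

\subsection{Embedding the cube}

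\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be the graph from Definition~\ref{def:host}, whose maximum degree is bounded in~\eqref{eq:degree}. Let $H\subseteq Q_d$, and let $A\subseteq V(G)$ satisfy $|A|\ge v(H)+N/\log N\ge v(H)+N/d$. Take $B_A$ from Lemma~\ref{lem:hall}, and let $\varphi$ be the map given by Proposition~\ref{prop:map} for $B=B_A$. Applying Lemma~\ref{lem:hall} to the restriction of $\varphi$ to $V(H)$, we get an injection $\iota\colon V(H)\to A$.

If $uv$ is an edge of $H$, then the bags containing $\iota(u)$ and $\iota(v)$ are indexed by points at distance at most $2K^2+K^2+2K^2=5K^2$ in $Y$. Hence $\iota(u)\iota(v)$ is an edge of $G$, and $\iota$ is the required embedding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ramsey}]
We may assume that $n$ is large. Let $G$ be the host graph on $N=4n$ vertices, which has $n\,2^{O((\log\log n)^3)}$ edges. Regard $Q$ as a subgraph of $Q_d$, and let $U_1$ and $U_2$ be the two sides of its bipartition.

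Consider a red/blue colouring of $G$ with no blue $P_n$. By Lemma~\ref{lem:dfs}, there are disjoint sets $A_1,A_2\subseteq V(G)$, each of size at least $3n/2$, such that all edges of $G$ between them are red. Let $\varphi$ be given by Proposition~\ref{prop:map} for $B=B_{A_1}\cup B_{A_2}$. Since $|U_i|=n/2\le|A_i|-N/d$, Lemma~\ref{lem:hall} gives injections $U_i\to A_i$ for $i=1,2$. As in the previous proof, together they embed $Q$ into $G$. Every edge of this copy joins $A_1$ to $A_2$, so the copy is red.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

We have shown that $n^{1+o(1)}$ edges suffice to make the $n$-vertex hypercube tolerant to linearly many worst-case faults. This determines the exponent, but it leaves a gap in the degree, which lies between $\log n$ and $2^{O((\log\log n)^3)}$. The three factors of $\log\log n$ in our exponent have separate sources. There are $O(\log d)$ segments, an edge of the cube changes $O(\log d)$ letters in each segment, and each letter has $O(\log d)$ bits. It would be interesting to decide whether polylogarithmic degree is possible. With our method this would require removing two of the three factors.

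Corollary~\ref{cor:faults} uses $k+O(n/\log n)$ spare vertices, which is $(1+o(1))k$ only when $k$ is much larger than $n/\log n$. We have not tried to optimise the number of spare vertices for smaller $k$.

The result is not limited to subgraphs of the cube. If we join bags at distance up to $(s+4)K^2$ in Definition~\ref{def:host}, then the same proof gives Theorem~\ref{thm:main} for all subgraphs of the $s$-th power of $Q_d$, with maximum degree $2^{O(s(\log\log N)^3)}$. Thus a single host serves all networks which embed into $Q_d$ with small dilation.

Finally, the proof of Theorem~\ref{thm:ramsey} depends on the fact that a colouring with no long blue path contains a large pair of sets with no blue edges between them. It gives no information on the diagonal size-Ramsey number $\hat r(Q_d,Q_d)$, where both colours may be dense everywhere.

\end{document}
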